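\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathrm{O}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vo}{v^{\circ}}
\newcommand{\uD}{\underline{\Delta}}

\begin{document}

\begin{center}
{\Large \bf Adjoint orbits of the affine orthogonal group\\[2pt]
and pairs of projections}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Cushman and van der Kallen that a
distinguished type decomposes uniquely into indecomposable pieces. This
theorem underlies their classification of the adjoint orbits of the real
affine orthogonal group. Our proof needs no list of indecomposables. It
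moves one decomposition onto another by isometries which are polynomials in
two orthogonal projections. The same lemmas then yield the normal forms of
the indecomposable distinguished types, together with their modulus.
\end{abstract}

\section{Introduction}

Let $\gamma$ be a nondegenerate symmetric bilinear form on a finite
dimensional real vector space $V$. Write $\Oo(V,\gamma)$ for its group of
isometries and $\oo(V,\gamma)$ for the Lie algebra of skew-adjoint linear
maps. If $\vo \ne 0$ is isotropic, then the isometries fixing $\vo$ form an
\emph{affine orthogonal group}. The Poincar\'e group arises when $\gamma$
has signature $(4,2)$. To find the adjoint orbits of such a group one must
classify the maps $Y \in \oo(V,\gamma)$ with $Y\vo = 0$, up to isometries
which fix $\vo$.

Cushman and van der Kallen \cite[theorem 1]{CvdK} showed that $V$ splits,
uniquely up to equivalence, into a nilpotent indecomposable piece containing
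$\vo$ and further indecomposable pieces orthogonal to it. Our goal is a
simpler proof of this theorem. All the difficulty is in the uniqueness.

In \cite{CvdK} uniqueness comes after classification. One attaches
invariants to $\vo$, finds the shape of the piece containing $\vo$ by
computing Gram determinants, and brings this piece into one of three normal
forms. The theory of Burgoyne and Cushman \cite{BC} is used to find the
shape, to get the normal forms, and to cancel the piece and compare what is
left. Cushman \cite{C} follows the same plan for all the real affine
classical groups. Arathoon \cite[\S 3]{A} approaches the orbits by
determining how the centralizer of a skew-adjoint map acts on its kernel,
using induction along a flag and a Gram--Schmidt procedure. Uniqueness can
also be deduced from Sergeichuk's theorem on systems of forms and linear
maps \cite{Se}. That theorem rests on the Krull--Schmidt theorem and a
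reduction to Hermitian forms over division algebras.

We use none of these results. Given orthogonal projections $P$ and $Q$ onto
two pieces, we put $S = P+Q-I$ and interchange the pieces by the isometry
\[
\sigma = S\,(S^2)^{-1/2}.
\]
Because $\sigma$ is defined on all of $V$, it also interchanges the
orthogonal complements. So there is nothing to cancel and nothing to
classify. The prerequisites are the primary decomposition of a linear map
and polynomial interpolation. In particular, the uniqueness theorem of
\cite{BC} for the real orthogonal group is proved here rather than quoted.

The ingredients are old. The map $\sigma$ comes from the theory of two
projections in Hilbert space, see Kato \cite[I, \S 4.6]{K}, Avron, Seiler
and Simon \cite{ASS}, and, for this formula, Simon \cite{Si}. Correcting a
linear map to an isometry by a polynomial square root goes back to
Frobenius, see \cite[chapter XI]{G}. Matching summands one at a time is the
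pattern of the usual proof of the Krull--Schmidt theorem by Fitting's lemma.
For an indefinite form the square root above need not exist. Our
contribution is to observe that indecomposability supplies it as soon as the
two pieces share the vector $\vo$, or satisfy $\tr PQ > 0$.

The paper is arranged as follows. Section \ref{sec-group} recalls the
affine orthogonal group. Section \ref{sec-orbits} states the theorem and
contains its entire proof. In section \ref{sec-indec} we recover the normal
forms which \cite{CvdK} obtains along the way, and in section
\ref{sec-poincare} we specialize them to the Poincar\'e group. We do not
revisit coadjoint orbits, for which see \cite{CvdK} and \cite{A}.

\section{Affine orthogonal group}\label{sec-group}

This section, which follows \cite[\S 2]{CvdK}, serves only to interpret the
theorem. Let $\widetilde\gamma$ be a nondegenerate symmetric form on
$\widetilde V$. Give $V = \R\times\widetilde V\times\R$ the form
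\[
\gamma\big((x,u,y),(x',u',y')\big) = \widetilde\gamma(u,u') + xy' + x'y
\]
and put $\vo = (0,0,1)$. The isometries of $V$ fixing $\vo$ are the maps
\[
(x,u,y) \mapsto \big(x,\; Bu + xd,\;
y - \widetilde\gamma(d,Bu) - \tfrac12 x\,\widetilde\gamma(d,d)\big)
\]
with $B \in \Oo(\widetilde V,\widetilde\gamma)$ and $d\in\widetilde V$. They
form a group isomorphic to
$\Oo(\widetilde V,\widetilde\gamma)\ltimes\widetilde V$. Its adjoint action
is conjugation on $\{Y\in\oo(V,\gamma) \mid Y\vo = 0\}$.

\section{Classification of adjoint orbits}\label{sec-orbits}

We use the language of \cite{BC} and \cite{CvdK}. Each vector space is real,
finite dimensional, and carries a nondegenerate symmetric form, always
called $\gamma$. The adjoint of a linear map $A$ is $A^*$.

A \emph{pair} $(Y,V)$ is a space $V$ with a map $Y \in \oo(V,\gamma)$. A
\emph{triple} $(Y,V,\vo)$ has in addition a nonzero isotropic vector
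$\vo\in\ker Y$. It is \emph{nilpotent} if $Y$ is. An \emph{equivalence} is a
bijective isometry which intertwines the maps $Y$ and, for triples, matches
the vectors $\vo$. Equivalence classes of pairs are \emph{types}, and those
of triples are \emph{distinguished types}. Thus the adjoint orbits of
section \ref{sec-group} are the distinguished types with given $V$, $\gamma$
and $\vo$.

By a \emph{summand} of $V$ we mean a $Y$-invariant subspace $U$ on which
$\gamma$ is nondegenerate. Then $U^\perp$ is a summand too and
$V = U\oplus U^\perp$. So the orthogonal projection onto $U$ is self-adjoint
and commutes with $Y$. A nonzero pair is \emph{indecomposable} if its only
summands are $0$ and $V$. A triple is \emph{indecomposable} if the only
summand containing $\vo$ is $V$. We write
\begin{equation}\label{eq-sum}
\uD = \uD_0 + \Delta_1 + \cdots + \Delta_r, \qquad r \ge 0,
\end{equation}
if one, and hence every, representative $(Y,V,\vo)$ of $\uD$ is an
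orthogonal direct sum of summands $U_0, \ldots, U_r$, where $\vo\in U_0$,
the triple $(Y|U_0,U_0,\vo)$ represents $\uD_0$, and the pair $(Y|U_i,U_i)$
represents $\Delta_i$ for $i \ge 1$.

\begin{thm}[Cushman and van der Kallen]\label{thm-main}
Each distinguished type $\uD$ has a decomposition (\ref{eq-sum}) in which
all the terms are indecomposable and $\uD_0$ is nilpotent. Moreover, $\uD$
determines $\uD_0$ and, apart from their order, the types
$\Delta_1,\ldots,\Delta_r$.
\end{thm}

The proof uses three lemmas.

\begin{lem}\label{lem-spec}
Let $T:V\to V$ be self-adjoint and commute with $Y$. Suppose that the pair
$(Y,V)$ is indecomposable, or that the triple $(Y,V,\vo)$ is indecomposable
and $\vo$ is an eigenvector of $T$. Then the set of complex eigenvalues of
$T$ is $\{\lambda,\overline\lambda\}$ for some $\lambda$, possibly real.
\end{lem}

\begin{proof}
The space $V$ is the direct sum of the primary components of $T$, one for
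each real irreducible factor of its minimal polynomial. The corresponding
projections are polynomials in $T$, so they are self-adjoint and commute
with $Y$. Hence the components are mutually orthogonal and $Y$-invariant,
and thus are summands. Any eigenvector of $T$ lies in one of them. So under
either hypothesis there is only one component.
\end{proof}

A linear map is called \emph{positive stable} if all its complex eigenvalues
have positive real part.

\begin{lem}\label{lem-root}
If $T$ is positive stable, then there is a real polynomial $f$ with
$f(1)=1$ and $Tf(T)^2 = I$.
\end{lem}

\begin{proof}
The roots of $m(t) = (t-1)\det(tI-T)$ lie in the half plane
$\operatorname{Re} t>0$, where the principal branch of $t^{-1/2}$ is
holomorphic. Let $f$ be the unique polynomial of degree less than $\deg m$
which interpolates $t^{-1/2}$ at these roots, counted with multiplicity.
Since $\overline{f(\overline t)}$ solves the same interpolation problem, $f$
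is real. By construction $f(1)=1$ and $m$ divides $tf(t)^2-1$. Finally,
$m(T)=0$.
\end{proof}

Let $U$ and $W$ be summands of $V$, with orthogonal projections $P$ and $Q$.
The map $PQ|U : U\to U$ commutes with $Y$. It is self-adjoint, because
$\gamma(PQx,y) = \gamma(Qx,y)$ is symmetric in $x,y\in U$. The same holds
for $QP|W : W \to W$.

\begin{lem}\label{lem-exchange}
If $PQ|U$ and $QP|W$ are positive stable, then there is an isometry $\sigma$
of $V$ which commutes with $Y$, maps $U$ onto $W$, and fixes every vector of
$U\cap W$.
\end{lem}

\begin{proof}
The map $S = P+Q-I$ is self-adjoint and commutes with $Y$. It agrees with
$Q$ on $U$, agrees with $P$ on $W$, and induces $-I$ on $V/(U+W)$. Therefore
$S^2$ acts as $PQ$ on $U$, as $QP$ on $W$, and as $I$ on $V/(U+W)$. So $S^2$
is positive stable. Take $f$ from lemma \ref{lem-root} for $T=S^2$ and put
\[
\sigma = Sf(S^2).
\]
Then $\sigma$ commutes with $Y$ and $\sigma^*\sigma = S^2f(S^2)^2 = I$.
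Since $SU\subseteq W$ and $SW\subseteq U$, and $\sigma$ is an odd polynomial
in $S$, we have $\sigma U\subseteq W$ and $\sigma W\subseteq U$. As $\sigma$
is injective, $\sigma U = W$. If $x\in U\cap W$, then $Sx=x$, and so
$\sigma x = f(1)x = x$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}]
Let $(Y,V,\vo)$ represent $\uD$. Choose a summand $U_0$ of least dimension
containing $\vo$. Its triple is indecomposable. It is nilpotent by lemma
\ref{lem-spec}, applied to the self-adjoint map $Y^2|U_0$, which kills
$\vo$. Splitting $U_0^\perp$ into nonzero orthogonal summands for as long as
possible gives the required decomposition.

To prove uniqueness, let
\[
V = U_0\oplus U_1\oplus\cdots\oplus U_r = W_0\oplus W_1\oplus\cdots\oplus W_s
\]
be two such decompositions, with orthogonal projections $P_i$ onto $U_i$ and
$Q_j$ onto $W_j$. Both $P_0Q_0|U_0$ and $Q_0P_0|W_0$ fix $\vo$. By lemma
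\ref{lem-spec} their only eigenvalue is $1$. So lemma \ref{lem-exchange}
gives an equivalence of the triple $(Y,V,\vo)$ with itself which carries
$U_0$ onto $W_0$. Applying it to the first decomposition does not change the
class of any term. Thus we may assume that $U_0=W_0$.

Now suppose that $U_i=W_i$ for all $i<k$, where $1\le k\le r$. Then
$P_kQ_j=0$ for $j<k$, so that
\[
\sum_{j\ge k}\tr P_kQ_j = \tr P_k = \dim U_k > 0 .
\]
After renumbering the $W_j$ with $j\ge k$ we have $\tr P_kQ_k>0$. Because
$P_kQ_k$ maps $V$ into $U_k$ and $Q_kP_k$ maps $V$ into $W_k$,
\[
\tr(P_kQ_k|U_k) = \tr P_kQ_k = \tr Q_kP_k = \tr(Q_kP_k|W_k).
\]
By lemma \ref{lem-spec} the eigenvalues of $P_kQ_k|U_k$ all have the same
real part. It is positive, since the trace is. The same goes for
$Q_kP_k|W_k$. So lemma \ref{lem-exchange}, applied in the summand
$V' = (U_0\oplus\cdots\oplus U_{k-1})^\perp$, gives an isometry of $V'$
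which commutes with $Y$ and carries $U_k$ onto $W_k$. Extend it by the
identity on $U_0\oplus\cdots\oplus U_{k-1}$ and apply it to the first
decomposition. Then $U_i=W_i$ for all $i\le k$.

By induction we reach $U_i=W_i$ for all $i\le r$. These spaces span $V$, so
$s=r$. The two decompositions therefore have the same terms.
\end{proof}

\begin{remark}
With $U_0$ and $W_0$ omitted, the induction proves that a type is uniquely a
sum of indecomposable types, as in \cite{BC}. For $Y=0$ this is Sylvester's
law of inertia, which we did not assume. Note also that the proof is
unchanged if $\gamma$ is alternating, or if $\vo$ is not isotropic.
\end{remark}

\section{Indecomposable distinguished types}\label{sec-indec}

Theorem \ref{thm-main} did not require the list of indecomposable
distinguished types in \cite[proposition 5]{CvdK}. In this section we show
that the list also follows from lemmas \ref{lem-spec} and \ref{lem-root}.

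We first recall two invariants of a triple $(Y,V,\vo)$ from \cite{CvdK}. The
\emph{distinguished height} is the largest $h\ge0$ such that $\vo=Y^hw$ for
some $w\in V$. It exists, because $w,Yw,\ldots,Y^hw$ are then linearly
independent. The \emph{parameter} is $\mu=\gamma(w,\vo)$. It does not depend
on $w$, since $\vo \in Y^hV$ is orthogonal to $\ker Y^h$. Projecting $w$
onto a summand containing $\vo$ shows that this summand has the same $h$ and
$\mu$ as $V$. Skew-adjointness gives $\mu=\gamma(w,Y^hw)=(-1)^h\mu$, and
$\mu=\gamma(\vo,\vo)=0$ if $h=0$. So $(h,\mu)$ is \emph{admissible}, meaning
that $\mu=0$ unless $h$ is even and positive.

For each admissible $(h,\mu)$ we define a \emph{model} triple $(Y,M,e)$ with
$Y^{h+1}=0$ and $e=Y^ha$.
\begin{itemize}
\item[1.] If $\mu\ne0$, then $M$ has basis $\{a,Ya,\ldots,Y^ha\}$ and
\[
\gamma(Y^ia,Y^ja) = (-1)^i\mu\,\delta_{i+j,h}.
\]
\item[2.] If $\mu=0$, then $M$ has basis
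$\{a,Ya,\ldots,Y^ha;\ b,Yb,\ldots,Y^hb\}$, the form vanishes on the span of
each of the two chains, and
\[
\gamma(Y^ib,Y^ja) = \gamma(Y^ja,Y^ib) = (-1)^i\delta_{i+j,h}.
\]
\end{itemize}
In both cases one reads off that $\gamma$ is symmetric and nondegenerate,
$Y$ is skew-adjoint, $e$ is isotropic, and the invariants are $(h,\mu)$.

\begin{prop}\label{prop-models}
The models are indecomposable. An indecomposable triple is equivalent to the
model with the same invariants $(h,\mu)$.
\end{prop}

\begin{proof}
Let $U$ be a summand of $M$ containing $e$, with projection $P$. As $Y$ is
nilpotent, $U^\perp = 0$ will follow if each $x\in U^\perp\cap\ker Y$ is
zero. For this it suffices that $x$ be a multiple of $e \in U$. In case 1 we
have $\ker Y=\R e$. In case 2 write $x=\alpha e+\beta Y^hb$. From
$\gamma(e,Pa)=\gamma(e,a)=0$ and $Y^hPa=e$ we get
$0=\gamma(x,Pa)=(-1)^h\beta$. Thus the models are indecomposable.

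Let $(Y,V,\vo)$ be indecomposable with invariants $(h,\mu)$, and let
$Y^hw=\vo$. Since
\[
\vo\notin Y^{h+1}V=(\ker Y^{h+1})^\perp ,
\]
there is a $z\in\ker Y^{h+1}$ with $\gamma(z,\vo)=1$. Define $A:M\to V$ by
$AY^ia=Y^iw$ and, in case 2, $AY^ib=Y^iz$. Then $AY=YA$ and $Ae=\vo$. The
equation $\gamma(Ax,\vo)=\gamma(x,e)$ holds for $x=a$ and, in case 2, for
$x=b$. It holds for $x\in YM$, where both sides vanish. So it holds on $M$,
that is, $A^*\vo=e$.

Consequently $T=A^*A$ is self-adjoint, commutes with $Y$, and fixes $e$. By
lemma \ref{lem-spec} its only eigenvalue is $1$. With $f$ as in lemma
\ref{lem-root}, the map $B=Af(T)$ satisfies $B^*B=I$, $BY=YB$ and $Be=\vo$.
Its image is a summand containing $\vo$, hence is $V$. So $B$ is an
equivalence.
\end{proof}

To obtain the bases in \cite[proposition 5]{CvdK}, in case 1 write
$\mu=\varepsilon\alpha^2$ with $\varepsilon=\pm1$ and $\alpha>0$, and take
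the generator $a/\alpha$. The model is then $\uD^\varepsilon_h(0)$ with
\emph{modulus} $\alpha$. In case 2 take the generators $a$ and $(-1)^hb$.
The model is $\uD_h(0,0)$ for odd $h$ and
$\underline{\Delta^+_h(0)+\Delta^-_h(0)}$ for even $h$.

\section{Adjoint orbits of the Poincar\'e group}\label{sec-poincare}

By theorem \ref{thm-main} and proposition \ref{prop-models}, an adjoint
orbit of an affine orthogonal group is specified by a model $M$ which embeds
isometrically in $V$, together with an adjoint orbit of the orthogonal group
of $M^\perp$.

Call the number of negative squares of a form its \emph{index}. A model with
$\mu=0$ is a sum of $h+1$ hyperbolic planes. A model with $\mu\ne0$ is a sum
of $h/2$ hyperbolic planes and a line on which the form has the sign of
$(-1)^{h/2}\mu$. For the Poincar\'e group $V$ has dimension $6$ and index
$4$. The models which fit are given in table 1. Its rows are the five blocks
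of \cite[table 3]{CvdK}.

\begin{center}
\begin{tabular}{cccccc}
 & $h$ & $\mu$ & $\dim M$ & index of $M$ & group of $M^\perp$ \\ \hline
1. & $4$ & $<0$ & $5$ & $3$ & $\Oo(1)$ \\
2. & $1$ & $0$  & $4$ & $2$ & $\Oo(2)$ \\
3. & $2$ & $>0$ & $3$ & $2$ & $\Oo(2,1)$ \\
4. & $2$ & $<0$ & $3$ & $1$ & $\Oo(3)$ \\
5. & $0$ & $0$  & $2$ & $1$ & $\Oo(3,1)$
\end{tabular}

\medskip
Table 1. Families of adjoint orbits of the Poincar\'e group.
\end{center}

\end{document}
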